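\documentclass[11pt]{amsart}
\usepackage{amssymb}

\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\db{\bar\partial}
\newcommand\hook{\mathbin{\lrcorner}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ext{\mathcal E\!xt}
\newcommand\Res{\operatorname{Res}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newenvironment{rmk}{\medskip\noindent\textbf{Remark}.}{\medskip}

\title[Smoothing nodal Calabi-Yau $n$-folds via Stokes' theorem]
{The smoothing relation for nodal Calabi-Yau $n$-folds via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rollenske and Thomas proved that a first order deformation of a nodal
Calabi-Yau of dimension $2m+1$ forces a homology relation on its blow up, whose
coefficients are the $m$th powers of the local smoothing parameters.

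We give a short and self-contained proof. The Kodaira-Spencer form can be chosen
to equal an explicit model near each node. The $m$th power of this model has a
logarithmic pole, and the relation follows from Stokes' theorem.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $X$ is a compact analytic space of dimension $n=2m+1\ge3$, smooth
apart from ordinary double points (ODPs) $p_1,\ldots,p_k$, and $\Omega$ is a
trivialisation of $K_X$. Blowing up the ODPs gives a manifold $Y$, which we
assume to be K\"ahler. Over $p_i$ lies a quadric $Q_i$ of dimension $2m$. It has
two families of $m$-planes, with classes $A_i$ and $B_i$. All (co)homology has
complex coefficients.

\subsection*{The relation}
A first order deformation $e\in\Ext^1(\Omega_X,\O_X)$ has a local smoothing
parameter $\epsilon_i\in\C$ at each ODP, normalised in Section \ref{setup}. It
is called a \emph{first order smoothing} if no $\epsilon_i$ vanishes. Rollenske
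and Thomas found the following constraint on these parameters. For $n=3$ it is
the necessity half of Friedman's criterion \cite{Fr}.

\begin{thm}\cite{RT}\label{intro}
Every first order deformation of $X$ satisfies
\[
\sum_i\epsilon_i^m(A_i-B_i)=0\quad\text{in }H_{n-1}(Y).
\]
\end{thm}

Their full theorem also identifies the terms of this sum as the residues of the
$m$th Yukawa power of $e$. We prove both statements in Theorem \ref{main}.

\subsection*{Earlier proofs}
The work in \cite{RT} lies in moving $e$ from $X$ to $Y$. Duality for the blow
up identifies $\Ext^1(\Omega_X,\O_X)$ with $H^1(\Omega_Y^{n-1}(\log Q))$, where
$Q=\bigcup_iQ_i$. A chain of vanishing results, derived from Bott's formula,
then allows a twist by $-(n-3)Q$ and matches the local-to-global sequence for
$\Ext$ with a residue sequence. Finally a Yukawa ring of the quadric is
computed. Friedman and Laza \cite{FL} follow the same outline to extend the
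theorem to weighted homogeneous $k$-liminal singularities, which we do not
consider here.

A second approach, suggested in \cite{RT}, integrates the volume form of a
smoothing over the vanishing cycles. Collins \cite[Section 4]{Co} gives a
differential geometric proof of this kind for $n=3$, drawing also on arguments
of Kontsevich and Tian, and remarks that the calculation extends to higher
dimensions. See also Wuebben \cite{Wu} for threefolds. These periods vanish to
order $m$ in the smoothing parameter. So for $n>3$ they say nothing about $e$
until it has been extended to higher order, which calls for the unobstructedness
theorem of Kawamata, Ran and Tian \cite{Ka,Ra,Ti}.

\subsection*{This proof}
We keep the idea of \cite{RT} that the relation is the residue theorem for a
Yukawa power, but we never move $e$ to $Y$. On the smooth locus of $X$ we
represent it by a Kodaira-Spencer form $\kappa$. A partition of unity makes
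$\kappa$ \emph{equal} to $\epsilon_i\,\db v$ near $p_i$, for one explicit vector
field $v$. The pole of $\kappa^m\hook\Omega$ is then found by counting powers of
a coordinate. A reflection shows that its residue is a multiple of $A_i-B_i$,
and the multiple is detected by the Fubini-Study volume of $A_i$.

Thus we need no derived categories, vanishing theorems or unobstructedness. The
tools are Dolbeault cohomology, Stokes' theorem, Poincar\'e duality and the
Hodge decomposition.

Two further ingredients are borrowed. Studying deformations on the smooth locus
goes back to Schlessinger \cite{Sc}, and is used in \cite{FL}. The field $v$ is
the derivative of the familiar nearest point map from the quadric cone to its
smoothings, which is the starting point of the calculation in \cite{Co}.

\section{Set up}\label{setup}
Let $z=(x_0,\ldots,x_m,y_0,\ldots,y_m)$ be coordinates on $\C^{n+1}$. Our model
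ODP is the cone
\[
C=\{f=0\},\qquad f=\sum_{j=0}^mx_jy_j.
\]
Its canonical bundle is generated by the form $\Omega_0$ determined by
$df\wedge\Omega_0=dx_0\cdots dx_m\,dy_0\cdots dy_m$. Where $y_0\ne0$ this is
\begin{equation}\label{vol}
\Omega_0=\frac{dx_1\cdots dx_m\,dy_0\cdots dy_m}{y_0}\,,
\end{equation}
and there is a similar formula wherever another coordinate is nonzero. Identify
a neighbourhood of $p_i\in X$ with a neighbourhood of $0\in C$. Then
$\Omega=u_i\Omega_0$ for a holomorphic unit $u_i$. Since $\Omega_0$ is
homogeneous of degree $2m\ne0$, we may rescale the identification so that
$u_i(0)=1$.

Dualising the conormal sequence
\begin{equation}\label{conormal}
0\to\O_C\xrightarrow{\,df\,}\Omega_{\C^{n+1}}|_C\to\Omega_C\to0
\end{equation}
shows that $\ext^1(\Omega_C,\O_C)=\O_C/(x_0,\ldots,y_m)=\C$, with generator the
class of \eqref{conormal} itself. We define $\epsilon_i$ by writing the germ of
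$e$ at $p_i$ as $\epsilon_i$ times this generator.

The blow up of $C$ is the total space of $\O(-1)$ over the quadric
$Q_0=\{f=0\}\subset\PP^n$. It has local coordinates $(t,w)$ given by
\begin{equation}\label{tw}
z=t\,s(w),
\end{equation}
where $w$ are local coordinates on $Q_0$ and $s$ is a local holomorphic section
of $C\setminus0\to Q_0$. The exceptional divisor is $Q_0=\{t=0\}$. Each $Q_i$ is
a copy of it, with $A_i,B_i$ corresponding to the planes
\[
A=\{x_0=x_1=\cdots=x_m=0\},\qquad B=\{y_0=x_1=\cdots=x_m=0\}.
\]
As is well known, these span $H_{2m}(Q_0)$.\footnote{The map $[x_1:\cdots:x_m]$
makes $Q_0\setminus(A\cup B)$ a $\C^{m+1}$-bundle over $\PP^{m-1}$, so by
duality $H_{2m}(Q_0,A\cup B)\cong H^{2m}(\PP^{m-1})=0$.} We identify this group
with the Dolbeault group $H^{m,m}(Q_0)$ by Poincar\'e duality and Hodge theory.

\medskip
Put $U=X\setminus\{p_1,\ldots,p_k\}=Y\setminus Q$. Call a smooth $(m+1,m)$-form
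$\theta$ on $U$ \emph{logarithmic} if in the coordinates \eqref{tw} it can be
written
\[
\theta=\frac{dt}t\wedge\beta+\gamma,
\]
with $\beta$ and $\gamma$ smooth across $t=0$. Its residue is the $(m,m)$-form
$\Res\theta=\beta|_Q$. Such forms are just the $(0,m)$-forms with values in
$\Omega_Y^{m+1}(\log Q)$, and $\Res$ induces the usual map
$H^m(\Omega_Y^{m+1}(\log Q))\to H^{m,m}(Q)$ on Dolbeault cohomology. We recall
the residue theorem in this setting.

\begin{lem}\label{stokes}
Let $\theta$ be a $\db$-closed logarithmic form.
\begin{enumerate}
\item[(a)] $\sum_i\int_{Q_i}\Res\theta\wedge\alpha=0$ for every closed
$(m,m)$-form $\alpha$ on $Y$.
\item[(b)] If $\theta$ is $\db$-exact on $U$, then $[\Res\theta]=0$ in
$H^{m,m}(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
The link $S_i(r)=\{|z|=r\}$ of $p_i$ is a circle bundle over $Q_i$. For any
smooth $(m,m)$-form $\alpha$ defined near $Q_i$, integrating $dt/t$ round the
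circles gives
\begin{equation}\label{cauchy}
\lim_{r\to0}\int_{S_i(r)}\theta\wedge\alpha\ =\
2\pi\sqrt{-1}\int_{Q_i}\Res\theta\wedge\alpha.
\end{equation}
Note that $d=\db$ on forms of type $(n,*)$. In (a) the form $\theta\wedge\alpha$
is therefore closed on $U$. The links together bound a compact region of $U$, so
the left hand sides of \eqref{cauchy} sum to zero by Stokes' theorem.

In (b) write $\theta=\db\psi$, and let $\alpha$ be the pullback to $\O(-1)$ of
any closed $(m,m)$-form on $Q_i$. Then $\theta\wedge\alpha=d(\psi\wedge\alpha)$,
so \eqref{cauchy} vanishes. Now apply Poincar\'e duality on $Q_i$.
\end{proof}

\section{From deformations to residues}
Consider the smooth vector field
\[
v=\frac1{|z|^2}\sum_{j=0}^m\Big(\bar y_j\frac\partial{\partial x_j}
+\bar x_j\frac\partial{\partial y_j}\Big)
\]
on $\C^{n+1}\setminus0$. It satisfies $df(v)=1$, and hence $df(\db v)=0$. So
$\db v$ restricts to a $(0,1)$-form $\kappa_0$ on $C\setminus0$ with values in
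the tangent bundle of $C\setminus0$.

\begin{lem}\label{KS}
The Kodaira-Spencer class $e|_U\in\Ext^1(\Omega_U,\O_U)=H^1(T_U)$ has a
Dolbeault representative $\kappa$ which equals $\epsilon_i\kappa_0$ near each
$p_i$.
\end{lem}

\begin{proof}
Let $0\to\O_X\to E\to\Omega_X\to0$ be an extension with class $e$. Over $U$ it
dualises to a sequence of vector bundles
\[
0\to T_U\to E^*\to\O_U\to0,
\]
and $e|_U$ is represented by $\db\ell$ for any smooth section $\ell$ of $E^*$
lifting $1$.

Near $p_i$ the extension is, by the definition of $\epsilon_i$, isomorphic to
the pushout of \eqref{conormal} along $\epsilon_i\colon\O_C\to\O_C$. So on a
punctured neighbourhood of $p_i$,
\[
E^*=\big\{(\xi,a)\in T_{\C^{n+1}}|_C\oplus\O_C\ :\ df(\xi)=\epsilon_ia\big\},
\]
with $T_U$ embedded as $\{a=0\}$ and the map to $\O_U$ given by $a$. Here
$(\epsilon_iv,1)$ is a lift of $1$. By a partition of unity there is a lift
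$\ell$ over all of $U$ which agrees with this one near each $p_i$. Take
$\kappa=\db\ell$.
\end{proof}

\subsection{The Yukawa power}
In local holomorphic coordinates $\zeta_a$ on $U$, write
$\kappa=\sum\phi_a\otimes\partial/\partial\zeta_a$. Contraction with $\kappa$ is
the even derivation of the algebra of forms which sends $d\zeta_a$ to $\phi_a$
and kills functions and $(0,1)$-forms. It commutes with $\db$ because
$\db\phi_a=0$. Applying it $m$ times to $\Omega$ gives a $\db$-closed
$(m+1,m)$-form $\kappa^m\hook\Omega$. Its class
\[
\mu(e)\in H^m(\Omega_U^{m+1})
\]
is the \emph{Yukawa power} of $e$. Up to sign it is the cup product
$(e|_U)^m\in H^m(\Lambda^mT_U)$ contracted with $\Omega$, so it does not depend
on the choice of $\kappa$.

By Lemma \ref{KS}, there is only one local calculation to make.

\begin{prop}\label{model}
The form $\theta_0=\kappa_0^m\hook\Omega_0$ is logarithmic along $Q_0$, and
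\[
[\Res\theta_0]=c\,(A-B)
\]
for a nonzero constant $c$ depending only on $n$.
\end{prop}

\begin{proof}
Write $v=\sum v_a\,\partial/\partial z_a$, so that contraction with $\kappa_0$
sends $dz_a$ to $\db v_a$. Then $\theta_0/m!$ is the sum of all the forms
obtained from \eqref{vol} by replacing $m$ of its $2m+1$ factors $dz_a$ by the
corresponding $\db v_a$. We have $v_a(tz)=t^{-1}v_a(z)$ for $t\in\C^*$, so in
the coordinates \eqref{tw},
\[
dz_a=t\Big(s_a\frac{dt}t+ds_a\Big),\qquad
\db v_a=t^{-1}\,\db(v_a\circ s).
\]
In each term the remaining factors $dz_a$ contribute $t^{m+1}$, the factors
$\db v_a$ contribute $t^{-m}$, and the denominator contributes $t^{-1}$. These
powers cancel, leaving an expression in $dt/t$ and smooth forms in $w$. The same
count applies in the other charts, so $\theta_0$ is logarithmic.

The reflection $x_0\leftrightarrow y_0$ preserves $f$ and $v$ and changes the
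sign of $\Omega_0$. It therefore changes the sign of $\theta_0$ and of its
residue. It also swaps the classes $A$ and $B$, which span $H^{m,m}(Q_0)$. Hence
$[\Res\theta_0]=c\,(A-B)$ for some $c$.

To see that $c\ne0$ we integrate over $A$. On the cone $\{x=0\}$ over $A$ the
forms $dx_j$ vanish, so the only term of $\theta_0$ to survive is the one in
which $dx_1,\ldots,dx_m$ have all been replaced:
\[
\theta_0|_{\{x=0\}}=m!\ \db\Big(\frac{\bar y_1}{|y|^2}\Big)\cdots
\db\Big(\frac{\bar y_m}{|y|^2}\Big)\,\frac{dy_0\cdots dy_m}{y_0}\,.
\]
(This is a multiple of the Bochner-Martinelli kernel.) Substituting
$y=t\,(1,w_1,\ldots,w_m)$ and taking the coefficient of $dt/t$ gives
\[
\Res\theta_0|_A=\pm\,m!\bigwedge_{j=1}^m
\Big(\db\frac{\bar w_j}{1+|w|^2}\wedge dw_j\Big)
=\pm\big(\db\partial\log(1+|w|^2)\big)^m.
\]
This is a nonzero constant times the Fubini-Study volume form of $A\cong\PP^m$.
So $\int_A\Res\theta_0\ne0$, and $c\ne0$.
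\end{proof}

\begin{thm}\label{main}
Let $e\in\Ext^1(\Omega_X,\O_X)$ have local parameters $\epsilon_i$, and put
$\delta_i=c\,\epsilon_i^m$. Then $\mu(e)$ extends to a class in
$H^m(\Omega_Y^{m+1}(\log Q))$, and every such extension has residue
\[
\big(\delta_i(A_i-B_i)\big)_i\ \in\ \bigoplus_iH^{m,m}(Q_i).
\]
Moreover
\begin{equation}\label{reln}
\sum_i\delta_i(A_i-B_i)=0\quad\text{in }H_{n-1}(Y),
\end{equation}
and $e$ is a first order smoothing exactly when every $\delta_i$ is nonzero.
\end{thm}

\begin{proof}
Take $\kappa$ from Lemma \ref{KS} and let $\theta=\kappa^m\hook\Omega$. Near
$Q_i$ we have $\theta=\epsilon_i^mu_i\theta_0$, where $u_i$ is holomorphic and
equal to $1$ along $Q_i$. By Proposition \ref{model}, $\theta$ is logarithmic
and its residue on $Q_i$ has class $\delta_i(A_i-B_i)$. So $\theta$ defines an
extension of $\mu(e)$ with the stated residue. A form representing any other
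extension differs from $\theta$ by a logarithmic form which is $\db$-exact on
$U$, so it has the same residue class by Lemma \ref{stokes}(b).

By Lemma \ref{stokes}(a),
\[
\sum_i\delta_i\Big(\int_{A_i}\alpha-\int_{B_i}\alpha\Big)=0
\]
for every closed $(m,m)$-form $\alpha$ on $Y$. The same holds for closed
$2m$-forms of any other type $(p,q)$, since these restrict to zero on the
complex $m$-folds $A_i$ and $B_i$. As $Y$ is K\"ahler, closed forms of pure type
span $H^{2m}(Y)$. This proves \eqref{reln}. Because $c\ne0$, the last claim and
Theorem \ref{intro} follow.
\end{proof}

\begin{rmk}
Theorem \ref{main} contains the statement in \cite[Section 4]{RT}. The class
$\mu_Y(e)\in H^m(\Omega_Y^{m+1}(\log Q))$ used there is formed by lifting $e|_U$
to a sheaf on $Y$ which extends $T_U$, taking the $m$th power, and contracting
with $\Omega$. It is thus one of the extensions of $\mu(e)$, up to a universal
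nonzero factor fixed by conventions, which can be absorbed into $c$. The
generator of the local deformation space in \cite{RT} is scaled so that its
$m$th power has residue exactly $A-B$. It is therefore our generator divided by
an $m$th root of $c$, and in that normalisation $\delta_i=\epsilon_i^m$.

As in \cite{RT}, one can go on to quote \cite{Ka,Ti} to see that a first order
smoothing is tangent to an actual one. This plays no part in the proof above.
\end{rmk}

\begin{thebibliography}{RT}

\bibitem[Co]{Co} T.~C.~Collins, \emph{An introduction to conifold transitions},
arXiv:2509.01002.

\bibitem[Fr]{Fr} R.~Friedman, \emph{Simultaneous resolution of threefold double
points}, Math. Ann. \textbf{274} (1986), 671--689.

\bibitem[FL]{FL} R.~Friedman and R.~Laza, \emph{Deformations of Calabi-Yau
varieties with $k$-liminal singularities}, arXiv:2302.08488.

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{Unobstructed deformations: a remark on a
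paper of Z.~Ran}, J. Algebraic Geom. \textbf{1} (1992), 183--190.

\bibitem[Ra]{Ra} Z.~Ran, \emph{Deformations of Calabi-Yau Kleinfolds}, in Essays
on mirror manifolds, International Press, Hong Kong, 1992.

\bibitem[RT]{RT} S.~Rollenske and R.~P.~Thomas, \emph{Smoothing nodal Calabi-Yau
$n$-folds}, J. Topol. \textbf{2} (2009), 405--421. arXiv:0810.0141.

\bibitem[Sc]{Sc} M.~Schlessinger, \emph{Rigidity of quotient singularities},
Invent. Math. \textbf{14} (1971), 17--26.

\bibitem[Ti]{Ti} G.~Tian, \emph{Smoothing 3-folds with trivial canonical bundle
and ordinary double points}, in Essays on mirror manifolds, International Press,
Hong Kong, 1992.

\bibitem[Wu]{Wu} B.~J.~Wuebben, \emph{A vanishing-cycle obstruction to smoothing
Calabi-Yau threefolds}, arXiv:2610.35911.

\end{thebibliography}
\end{document}
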